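\documentclass[12pt]{article}

\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\med}{med}

\title{Stable Matching with Share Guarantees:\\ A Dichotomy at One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-sided matching when each institution must keep the shares of certain groups in its enrollment within given bounds, and group membership may be match-specific. Such guarantees create complementarities. Stable matchings that meet them up to a small error are known to exist, but the existence proof gives no efficient algorithm. We determine exactly which guarantees admit one. We show that (i) if no union of groups is guaranteed a share strictly between zero and one half, a damped form of deferred acceptance finds a stable matching in polynomial time, with an error of at most two seats per constraint; (ii) for every other system of bounds the problem is PPAD-complete, whatever larger constant error is allowed; (iii) a single beneficiary-share guarantee below one half stays hard even if only an arbitrarily small part of it is enforced, although it is easy when beneficiary status is participant-specific and beneficiaries have priority; and (iv) when all positive guarantees exceed one half, exactly stable matchings agree on every institution's enrollment.
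\end{abstract}

\noindent\textbf{JEL Classification:} C62, C63, C78, D47, I28

\medskip
\noindent\textbf{Keywords:} Proportionality constraints, stable matching, complementarities, reserve system, PPAD

\newpage

\section{Introduction}

Many admission policies are written as percentages. A day care center may have to draw half of its children from its own neighborhood, or a program may have to keep each gender between 40\% and 60\% of its intake. If an institution is sure to fill, a percentage is simply a number of seats, and the theory of reserves applies. Otherwise the number of seats that the policy requires depends on the matching itself.

\citet{GJK} study such a \emph{beneficiary-share guarantee} when beneficiary status is \emph{match-specific}: a child counts toward the objective at the center near her home but not elsewhere. They characterize the trade-off between total and beneficiary matches, and they prove that selecting from the resulting frontier by a share target cannot be path-independent. Path-independence is what makes deferred acceptance work. Their result therefore leaves a basic question open. If families rank the centers and each center has its own share guarantee, can a clearinghouse still find a stable matching?

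Existence is not the obstacle. \citet{NV19} show, through an extension of Scarf's lemma, that a stable matching exists once each percentage may be missed slightly. Their method has no polynomial bound on its running time. To our knowledge, neither an efficient algorithm nor a hardness result has been available for their problem.

We answer the question for every system of percentage floors and ceilings on disjoint classes of applicants. Such a system guarantees some minimum share to each set of classes. Call it a \emph{majority system} if each of these minimum shares is either zero or at least one half. For majority systems, a stable matching with an error of at most two seats per constraint can be computed in polynomial time. For every other system, the problem is PPAD-complete, and so is as hard as finding a Nash equilibrium (Theorem~\ref{thm:main}).

The threshold has a simple explanation. Suppose that a center must have a beneficiary share of $\beta$ and is short of beneficiaries. One more beneficiary lets it admit $(1-\beta)/\beta$ more children from elsewhere. Those children leave other centers, where they may themselves have been beneficiaries, and the process repeats. If $\beta\ge 1/2$, the disturbance cannot grow. If $\beta<1/2$, each center amplifies it, and amplification lets a market simulate a logical circuit with feedback. With several classes, the admissions of all classes shift at once. Our main lemma shows that the smallest guaranteed share still bounds the total effect (Lemma~\ref{lem:gain}).

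The classification separates policies that look alike. The 50\% and 75\% targets discussed by \citet{GJK} are tractable when imposed on each center's enrollment, and a 49\% target is not. Exact parity between two groups is tractable, while the weaker 40--60 rule is not. Lax enforcement does not help: it is hard even to secure a 1\% beneficiary share if other applicants may be turned away from empty seats only when the share is at most 49\% (Proposition~\ref{prop:gap}). For a single guarantee with priority for beneficiaries, the difficulty comes from match-specific status, and it disappears when status depends on the participant alone (Proposition~\ref{prop:aligned}). Finally, one half is also the threshold above which stability determines the size of each center (Proposition~\ref{prop:unique}).

\paragraph{Related Literature.} Reserves and quotas stated in seats are studied by \citet{HYY}, \citet{EHYY} and \citet{EY15}, among others. With hard lower quotas or overlapping types, deciding whether an exactly stable matching exists is intractable \citep{BFIM,Huang,CGH}. Those results do not cover approximately feasible solutions, which always exist in our setting. Such solutions, and their large-market counterparts, have been obtained from fixed-point theorems by \citet{NV18,NV19} and \citet{CKK}. Our model and stability concept follow \citet{NV19}.

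Several of our tools come from earlier work. Stable matchings are described as fixed points of rejection maps by \citet{Fleiner} and \citet{HM}. The idea that a bound on amplification can take the place of monotonicity is due to \citet{MS}, \citet{Sub} and \citet{Feder92,Feder95}, who study Boolean networks and the stable roommates problem. Our algorithm is a continuous counterpart of their approach, and it rounds by the method of \citet{BCKM}. Our reduction starts from the Pure-Circuit problem of \citet{DFHM}. The closest hardness result is that of \citet{Csaji}, who uses the same problem for near-feasible stable matching with couples. We contribute the amplification bound for share constraints and a reduction that works for every system outside the majority class.

Section~2 sets out the model. Section~3 proves the dichotomy. Section~4 applies it to particular policies, and Section~5 concludes. The appendix contains the remaining proofs.

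\section{Model}

There is a finite set $\mathcal C$ of centers and a finite set $\mathcal P$ of parents. Center $c$ has a positive integer quota $q_c$, a set $E_c\subseteq\mathcal P$ of eligible parents, and a strict priority order over $E_c$. Parent $p$ has a strict preference $\succ_p$ over the centers at which she is eligible, and she prefers each of them to being unmatched. A \textbf{matching} $\mu$ assigns each parent to at most one such center, with $|\mu(c)|\le q_c$ for all $c$.

For a vector $v$ and a set $U$ of indices, write $v(U)=\sum_{t\in U}v_t$. The norm $\|\cdot\|$ is always the $\ell_1$ norm.

A \textbf{share system} $\Sigma=(T,\ell,u)$ consists of a finite set $T$ of classes, together with rational floors and ceilings $0\le \ell_t\le u_t\le 1$ such that $\ell(T)\le 1\le u(T)$. A vector $s$ with $\ell\le s\le u$ and $s(T)=1$ is an \textbf{admissible composition}. The \textbf{guarantee} of a set $U\subseteq T$ is
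\[
g(U)=\max\{\ell(U),\;1-u(T\setminus U)\}.
\]
This is the smallest value of $s(U)$ over admissible compositions. The function $g$ is nondecreasing, with $g(\emptyset)=0$ and $g(T)=1$.

\begin{definition}
A share system is a \textbf{majority system} if there is no $U\subseteq T$ with $0<g(U)<1/2$.
\end{definition}

Each center has a share system and places each of its eligible parents in one class. A parent may have different classes at different centers. These data form a \textbf{problem}. In statements about running time, the number of classes per center is bounded by an arbitrary constant.

The leading case is a \textbf{beneficiary-share guarantee} $\beta\in(0,1]$. It has two classes, beneficiaries and non-beneficiaries, with floors $\beta$ and $0$ and with both ceilings equal to $1$. It is a majority system exactly when $\beta\ge 1/2$. We impose it center by center, whereas \citet{GJK} impose it on the matching as a whole.

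\subsection{Stability}

Fix a matching $\mu$ and a center $c$, and suppress the subscript $c$. Let $e=|\mu(c)|$ be the enrollment, and let $n_t$ be the number of admitted parents of class $t$. A parent $p\in E_c$ is \textbf{waitlisted} at $c$ if $c\succ_p\mu(p)$.

As in \citet{NV19}, a center may override its priorities or leave seats empty only when a share constraint binds. We measure the permitted error in seats.

\begin{definition}[Stability]\label{def:stable}
Let $\delta\ge0$. A matching is \textbf{$\delta$-stable} if the following conditions hold at every center.
\begin{enumerate}
\item[(i)] \textbf{Shares.} For every class $t$, $\;\ell_te-\delta\le n_t\le u_te+\delta$.
\item[(ii)] \textbf{Fairness.} If a waitlisted parent of class $t$ has higher priority than an admitted parent of class $t'$, then $t\ne t'$, and
\[
n_t\ge u_te-\delta\quad\text{or}\quad n_{t'}\le \ell_{t'}e+\delta .
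\]
\item[(iii)] \textbf{Non-wastefulness.} If $e<q$, then there is a set $U\subseteq T$ with $g(U)>0$ such that no waitlisted parent has her class in $U$, and $n(U)\le g(U)e+\delta$.
\end{enumerate}
\end{definition}

Condition (iii) says that a center with empty seats has run out of applicants whom it needs in order to grow. If nobody is waitlisted, the condition holds with $U=T$. Some error must be allowed even for majority systems:

\begin{example}
Three centers each have quota two and a beneficiary-share guarantee of $1/2$. For $i=1,2,3$, with indices modulo three, parent $p_i$ is a beneficiary at $c_i$ and a non-beneficiary at $c_{i+1}$. She prefers $c_{i+1}$ to $c_i$ and is not eligible at the third center.

Let $\delta=0$. If $p_{i+1}$ gets her first choice, then (i) excludes $p_i$ from $c_{i+1}$. If she does not, then (iii) forces $c_{i+1}$ to admit both $p_{i+1}$ and $p_i$. Thus $p_i$ gets her first choice if and only if $p_{i+1}$ does not. This is impossible on a cycle of length three, so no $0$-stable matching exists.
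\end{example}

\section{Characterization and Computation}

PPAD is the class of search problems that reduce to finding an approximate Brouwer fixed point \citep{Pap}. Its complete problems are widely believed to have no polynomial-time algorithm. Our main result is the following.

\begin{theorem}\label{thm:main}
Every problem has a $2$-stable matching. Moreover:
\begin{enumerate}
\item \textbf{Tractability.} If every center has a majority system, a $2$-stable matching can be computed in polynomial time.
\item \textbf{Hardness.} Fix any share system $\Sigma$ that is not a majority system, and any $\delta\ge2$. Finding a $\delta$-stable matching when every center uses $\Sigma$ is PPAD-complete. This holds even if each parent is eligible for at most two centers and all quotas are bounded by a constant.
\end{enumerate}
\end{theorem}

The existence statement is essentially that of \citet{NV19}, and we recover it along the way. Section~\ref{sec:choice} bounds amplification at a single center. Section~\ref{sec:alg} proves Part~1, and Section~\ref{sec:hard} proves Part~2.

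\subsection{Amplification at a Center}\label{sec:choice}

We begin with a choice rule for fractional applications. Fix a center and number its eligible parents $1,\dots,k$ in decreasing order of priority. Let $y\in[0,1]^k$ be a vector of applications. A \textbf{cutoff} $\lambda\in[0,k]$ passes the fraction
\[
\phi_i(\lambda)=\min\{1,\max\{0,\lambda-i+1\}\}
\]
of parent $i$'s application. Let $A_t(\lambda)$ be the sum of $y_i\phi_i(\lambda)$ over the parents of class $t$, and let $a_t=A_t(k)$. The center chooses in three steps.

First, it sets its \textbf{size} to
\begin{equation}\label{eq:size}
\kappa=\min\Bigl\{q,\ \min_{U:\,g(U)>0}\frac{a(U)}{g(U)}\Bigr\}.
\end{equation}
A set $U$ with $g(U)>0$ and $a(U)=g(U)\kappa$ is \textbf{binding}.

Second, it picks a \textbf{common cutoff} $\lambda$ at which the medians
\begin{equation}\label{eq:median}
\nu_t=\med\{\ell_t\kappa,\ A_t(\lambda),\ u_t\kappa\}
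\end{equation}
sum to $\kappa$.

Third, for each class it picks a \textbf{class cutoff} $\lambda_t$ with $A_t(\lambda_t)=\nu_t$, and it accepts $x_i=y_i\phi_i(\lambda_t)$ from each parent $i$ of that class. Its \textbf{rejection map} is $R(y)=y-x$.

These steps are well defined. Each median in \eqref{eq:median} is continuous and nondecreasing in $\lambda$. At $\lambda=0$ the medians sum to $\ell(T)\kappa\le\kappa$. At $\lambda=k$ they equal $\min\{a_t,u_t\kappa\}$, because $\ell_t\kappa\le g(\{t\})\kappa\le a_t$. With $U=\{t:a_t<u_t\kappa\}$, their sum there is
\[
a(U)+u(T\setminus U)\kappa\ \ge\ \bigl(g(U)+u(T\setminus U)\bigr)\kappa\ \ge\ \kappa .
\]
Hence a common cutoff exists. Since $\nu_t\le a_t$, class cutoffs exist too. By monotonicity, neither $\nu$ nor $x$ depends on which cutoffs are picked.

We will use two facts.
\begin{itemize}
\item[(F1)] If $U$ is binding, then $\nu(U)=g(U)\kappa$, and all applications from classes in $U$ are accepted in full. Indeed, $g(U)\kappa\le\nu(U)\le a(U)=g(U)\kappa$.
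\item[(F2)] If $\nu_t>\ell_t\kappa$, then $\nu_t\le A_t(\lambda)$, so we may take $\lambda_t\le\lambda$. If $\nu_t<u_t\kappa$, then $\nu_t\ge A_t(\lambda)$, so we may take $\lambda_t\ge\lambda$.
\end{itemize}

The rule is not substitutable, since new applications from a binding set can undo rejections in other classes. The next lemma bounds this effect.

\begin{lemma}\label{lem:gain}
Let $\gamma$ be the smallest positive guarantee of the center's share system. Let $y$ and $y'$ be application vectors with sizes $\kappa$ and $\kappa'$.
\begin{enumerate}
\item If $\gamma\ge1/2$, then $\|R(y)-R(y')\|\le\|y-y'\|-(2\gamma-1)\,|\kappa-\kappa'|$.
\item If $\gamma<1/2$, then $\|R(y)-R(y')\|\le\frac{1-\gamma}{\gamma}\,\|y-y'\|$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:gain}. In particular, under a majority system the rejection map is \textbf{nonexpansive}: it never increases distances.

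\subsection{Damped Deferred Acceptance}\label{sec:alg}

Let $M\ge1$ be the number of eligible parent--center pairs. We index vectors in $[0,1]^M$ by these pairs. Let $R_{\mathcal C}$ apply each center's rejection map to that center's coordinates.

A parent who is offered fractions of seats takes them in order of preference, up to one unit in total. This is the rule of Section~\ref{sec:choice} with one class and a quota of one, so that $\gamma=1$. The map $R_{\mathcal P}$ that collects the parents' rejections is therefore nonexpansive.

Given a vector $r\in[0,1]^M$ of rejections by centers, one round of deferred acceptance produces
\[
F(r)=R_{\mathcal C}\bigl(\mathbf 1-R_{\mathcal P}(\mathbf 1-r)\bigr).
\]
In this round the parents choose $z=(\mathbf 1-r)-R_{\mathcal P}(\mathbf 1-r)$. The centers face the cumulative applications $y=r+z$ and accept $x=y-F(r)$. Consequently,
\begin{equation}\label{eq:gap}
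x-z=r-F(r),
\end{equation}
so the two sides nearly agree at an approximate fixed point. This is enough to produce an integral matching.

\begin{lemma}\label{lem:round}
In any problem, given a rational vector $r\in[0,1]^M$ with $\|r-F(r)\|<1/4$, a $2$-stable matching can be computed in polynomial time.
\end{lemma}

The proof is in Appendix~\ref{app:round}. Iterating $F$ itself may cycle. Algorithm~\ref{alg:dda} therefore withdraws a small fraction of all rejections in each round, which is a standard way to turn a nonexpansive map into a contraction.

\begin{algorithm}[ht]
\caption{Damped Deferred Acceptance}\label{alg:dda}
\begin{algorithmic}[1]
\State $\theta\gets 1/(10M)$, \quad $K\gets\lceil 10M\ln(10M)\rceil$, \quad $r^0\gets \mathbf 0$
\For{$j\gets1$ to $K$}
  \State $r^{j}\gets(1-\theta)F(r^{j-1})$
\EndFor
\State Convert $r^K$ into a matching by Lemma~\ref{lem:round}
\end{algorithmic}
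\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, existence and Part 1]
By Lemma~\ref{lem:gain}, $F$ is a continuous map from $[0,1]^M$ to itself in every problem. Brouwer's theorem gives a fixed point. Applying Lemma~\ref{lem:round} to a nearby rational point proves existence.

Now suppose that every center has a majority system. Then $F$ is nonexpansive. With $r^{K+1}=(1-\theta)F(r^K)$, we obtain
\[
\|r^K-F(r^K)\|\le\|r^K-r^{K+1}\|+\theta\|F(r^K)\|\le(1-\theta)^KM+\theta M\le\frac15 .
\]
By Lemma~\ref{lem:round}, the algorithm returns a $2$-stable matching.

It remains to bound the length of the numbers. A size $\kappa$ is either a quota or a sum of applications divided by a guarantee. Each $\nu_t$ is $\ell_t\kappa$, $u_t\kappa$, or a sum of applications, except possibly for the class of the one parent whom the common cutoff splits. That remaining value is $\kappa$ minus the others. Each $x_i$ is $0$, $y_i$, or $\nu_t$ minus a sum of applications. Hence each round multiplies a common denominator of the coordinates of $r$ by a fixed integer of polynomial length. There are polynomially many rounds, so the total time is polynomial.
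\end{proof}

\subsection{Guarantees Below One Half}\label{sec:hard}

An instance of \textbf{Pure-Circuit} consists of finitely many nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. Cycles are allowed. A solution gives each node a value in $\{0,1,\bot\}$ subject to the following rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
\end{itemize}
Finding a solution is PPAD-complete \citep{DFHM}.

Fix $\delta\ge2$ and a system $\Sigma$ that is not a majority system. Among the sets whose guarantee lies in $(0,1/2)$, let $U$ be minimal under inclusion. Write $g=g(U)$ and $V=T\setminus U$. Both $U$ and $V$ are nonempty, and every proper subset of $U$ has guarantee zero. Fix an admissible composition $s$ with $s(U)=g$, and let $t^*\in V$ maximize $s_t$ over $V$.

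Summing condition (i) over $U$, and then over $V$, gives $n(U)\ge ge-|T|\delta$. The reduction uses (i) only through the inequality
\begin{equation}\label{eq:weak}
n(U)\ge g_0\,e-|T|\delta,
\end{equation}
where $g_0$ is any fixed number in $(0,g]$. Choose positive integers $\tau,W,L,q$, in this order and with $L$ even, such that
\begin{align*}
\tau&\ge |T|\delta/g_0, & (1/g-2)\,W&\ge|T|(2\tau+1)+1,\\
L&\ge|T|(2W+2\tau+1), & q&>2(W+L)/g_0+\tau .
\end{align*}
The choice of $W$ is where we need $g<1/2$. For $t\in V$ and an integer $w\ge W$, define
\[
m_t(w)=\max\{0,\ \lfloor s_tw/g\rfloor-2\tau\}.
\]
Since $s(V)=1-g$ and $s_{t^*}\ge g/|T|$, we have
\begin{equation}\label{eq:room}
\sum_{t\in V}m_t(w)\ge w+1,\qquad\text{and}\qquad m_{t^*}(w)\ge2W\ \text{ if }w\ge L .
\end{equation}

A \textbf{wire} is a set of parents with a common first choice, called its \textbf{destination}, and possibly a common second choice, called its \textbf{home}. Its members are eligible nowhere else. Under a matching, the wire has value $0$ if all its members are admitted at the destination, value $1$ if none is, and value $\bot$ otherwise.

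A \textbf{gate center} of width $w\in[W,W+L]$ has quota $q$ and system $\Sigma$. Its eligible parents are the following, in decreasing order of priority.
\begin{enumerate}
\item The members of one or two \textbf{input wires} of size $w$, whose home is this center. They all belong to one fixed class in $U$.
\item For each $t\in V$ with $m_t(w)>0$, a group of $\tau$ \textbf{guards} of class $t$.
\item The members of the \textbf{output wires}, whose destination is this center, ranked one wire after another. Their classes lie in $V$, and at most $m_t(w)$ of them have class $t$.
\item For each $t\in V$, a group of $q+1$ \textbf{fillers} of class $t$.
\end{enumerate}
Guards and fillers are eligible only at this center.

\begin{lemma}\label{lem:gate}
Suppose that a matching satisfies (ii), (iii) and \eqref{eq:weak} at a gate center. Then:
\begin{enumerate}
\item In each class of $V$, the admitted parents form an initial segment of the priority order on that class.
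\item If every input wire has value $0$, every output wire has value $1$.
\item If some input wire has value $1$, every output wire has value $0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:gate}. A gate center thus computes NOR, and by \eqref{eq:room} its output wire can be larger than its input wires.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
The map $F$ is computable in polynomial time, and by Lemma~\ref{lem:gain} its Lipschitz constant depends only on $\Sigma$. For such a map on a cube, finding a point that it moves by less than a given rational amount is in PPAD \citep{Pap,EY10}. Membership then follows from Lemma~\ref{lem:round}.

For hardness, we first build a \textbf{splitter}. It is a chain of $L$ gate centers. The $j$th center has a single input wire, of size $W+j-1$. For $j<L$, its output is the input wire of the next center, which has size $W+j$. The last center has two output wires of size $W$, both placed entirely in class $t^*$. All these outputs fit, by \eqref{eq:room}.

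Consider any $\delta$-stable matching. Each center in the chain negates a value in $\{0,1\}$, and $L$ is even. So if the splitter's input has a value in $\{0,1\}$, both of its outputs have that value. Whatever the input, the two outputs are consecutive blocks of one class. By Lemma~\ref{lem:gate}(1), at most one of them is partly admitted. A splitter therefore obeys the rules of a PURIFY gate.

Now take an instance of Pure-Circuit, and create a wire of size $W$ for each node. If the node is an input of $f\ge2$ gates, pass its wire through a tree of $f-1$ splitters to obtain one copy for each gate. If $f=1$, use the wire itself. If $f=0$, give the wire no home. Implement each PURIFY gate by a splitter, and each NOR gate by a gate center of width $W$ with two input wires. In both cases the outputs are the wires of the gate's output nodes. Because the three nodes of a gate are distinct, no wire has the same home and destination.

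The resulting problem can be built in polynomial time. All quotas equal the constant $q$, and each parent is eligible for at most two centers. Given a $\delta$-stable matching, give each node the value of its wire. Whenever that value lies in $\{0,1\}$, all copies of the wire share it. Every gate is therefore satisfied, and we have a solution of the Pure-Circuit instance.
\end{proof}

\section{Implications for Policy Design}

We first classify some common policies. We then return to the beneficiary-share guarantee and consider lax enforcement and aligned preferences. Last, we ask when stability determines enrollments.

\subsection{Common Policies}

Table~\ref{tab:policies} lists the positive guarantees below one for five policies. Theorem~\ref{thm:main} gives the last column, and every case not listed as tractable is PPAD-complete. For the final row, note that the guarantees of disjoint sets sum to at most one.

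\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Policy & Guarantees & Tractable\\
\midrule
Beneficiary share at least $\beta\in(0,1)$ & $\beta$ & if $\beta\ge1/2$\\
One of two classes capped at $u\in(0,1)$ & $1-u$ & if $u\le1/2$\\
Two classes, each at least $\alpha\in(0,1/2]$ & $\alpha$ & if $\alpha=1/2$\\
No class above one half & $1/2$ & always\\
Positive floors on three or more classes & one is at most $1/3$ & never\\
\bottomrule
\end{tabular}
\caption{The dichotomy applied to common policies.}\label{tab:policies}
\end{table}

\subsection{Lax Enforcement}

A designer might use two numbers in place of one. Centers must attain a beneficiary share $\beta_0$, and they may turn non-beneficiaries away whenever the share is at most some larger $\beta$. If $\beta\ge1/2$, Algorithm~\ref{alg:dda} solves this relaxed problem. Below one half, no gap between the two numbers is wide enough.

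\begin{proposition}\label{prop:gap}
Fix $0<\beta_0\le\beta<1/2$ and $\delta\ge2$. It is PPAD-hard to find a matching that satisfies (i) for the beneficiary-share guarantee $\beta_0$, and (ii) and (iii) for the guarantee $\beta$. This holds even if every center ranks its beneficiaries first and each parent is a beneficiary of at most one center.
\end{proposition}

\begin{proof}
Apply the reduction of Section~\ref{sec:hard} with $g=\beta$ and $g_0=\beta_0$, where $U$ consists of the beneficiary class. Condition (i) for $\beta_0$ implies \eqref{eq:weak}. A parent is a beneficiary only at the home of her wire, and there she outranks all non-beneficiaries.
\end{proof}

\subsection{Beneficiary-Aligned Preferences}

The reduction relies on families who would rather leave the center at which they are beneficiaries. \citet{GJK} call preferences \textbf{beneficiary-aligned} if every parent ranks all her beneficiary centers above all her other centers. The condition holds automatically when beneficiary status is participant-specific, because each parent then has centers of only one kind.

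\begin{proposition}\label{prop:aligned}
Suppose that every center has a beneficiary-share guarantee and ranks its beneficiaries first, and that preferences are beneficiary-aligned. Then two runs of deferred acceptance yield a $1$-stable matching, whatever the guarantees.
\end{proposition}

The proof is in Appendix~\ref{app:aligned}.

\subsection{Uniqueness of Enrollments}

Without share constraints, all stable matchings give an institution the same number of participants \citep{Roth}. This property survives when all positive guarantees exceed one half.

\begin{proposition}\label{prop:unique}
If every positive guarantee of every center exceeds $1/2$, then each center has the same enrollment in all $0$-stable matchings.
\end{proposition}

The proof is in Appendix~\ref{app:unique}. The hypothesis cannot be weakened, because at or below one half a market can tip:

\begin{example}
Two centers each have quota $2k$ and a beneficiary-share guarantee $\beta\le1/2$. Each has $k$ beneficiaries, who are non-beneficiaries at the other center and prefer it. Assign all $2k$ parents to the first center. That center is full and meets its guarantee. The second is empty and has no waitlisted beneficiary. The matching is therefore $0$-stable. By symmetry, so is the matching that assigns everyone to the second center.
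\end{example}

\section{Conclusion}

Share guarantees are incompatible with path-independence, but a clearinghouse does not need path-independence to find a stable matching. It is enough that no center amplifies changes in its applications, and this holds whenever every positive guarantee is at least one half. Any other share system makes the problem PPAD-complete. A designer who wants to protect a smaller share, and who needs an algorithm that is fast in every market, thus has a reason to state the policy as a soft reserve of seats.

The hardness result concerns the worst case, and we have not studied typical markets. We also make no claim that Algorithm~\ref{alg:dda} is strategy-proof. Its incentive properties, and a classification for classes that overlap within a center, remain open.

\begin{thebibliography}{99}

\bibitem[Bir\'o et~al.(2010)]{BFIM}
Bir\'o, P., Fleiner, T., Irving, R.~W. and Manlove, D.~F. (2010). The college admissions problem with lower and common quotas. \emph{Theoretical Computer Science}, 411, 3136--3153.

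\bibitem[Budish et~al.(2013)]{BCKM}
Budish, E., Che, Y.-K., Kojima, F. and Milgrom, P. (2013). Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review}, 103, 585--623.

\bibitem[Che et~al.(2019)]{CKK}
Che, Y.-K., Kim, J. and Kojima, F. (2019). Stable matching in large economies. \emph{Econometrica}, 87, 65--110.

\bibitem[Chen et~al.(2020)]{CGH}
Chen, J., Ganian, R. and Hamm, T. (2020). Stable matchings with diversity constraints: Affirmative action is beyond NP. arXiv:2001.10087.

\bibitem[Cs\'aji(2026)]{Csaji}
Cs\'aji, G. (2026). Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

\bibitem[Deligkas et~al.(2024)]{DFHM}
Deligkas, A., Fearnley, J., Hollender, A. and Melissourgos, T. (2024). Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 71. arXiv:2209.15149.

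\bibitem[Echenique and Yenmez(2015)]{EY15}
Echenique, F. and Yenmez, M.~B. (2015). How to control controlled school choice. \emph{American Economic Review}, 105, 2679--2694.

\bibitem[Ehlers et~al.(2014)]{EHYY}
Ehlers, L., Hafalir, I.~E., Yenmez, M.~B. and Yildirim, M.~A. (2014). School choice with controlled choice constraints: Hard bounds versus soft bounds. \emph{Journal of Economic Theory}, 153, 648--683.

\bibitem[Etessami and Yannakakis(2010)]{EY10}
Etessami, K. and Yannakakis, M. (2010). On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39, 2531--2597.

\bibitem[Feder(1992)]{Feder92}
Feder, T. (1992). A new fixed point approach for stable networks and stable marriages. \emph{Journal of Computer and System Sciences}, 45, 233--284.

\bibitem[Feder(1995)]{Feder95}
Feder, T. (1995). Stable networks and product graphs. \emph{Memoirs of the American Mathematical Society}, 116(555).

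\bibitem[Fleiner(2003)]{Fleiner}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research}, 28, 103--126.

\bibitem[Gao et~al.(2025)]{GJK}
Gao, Y., Jin, X. and Khanna, M. (2025). Reserve systems with match-specific beneficiaries. arXiv preprint.

\bibitem[Hafalir et~al.(2013)]{HYY}
Hafalir, I.~E., Yenmez, M.~B. and Yildirim, M.~A. (2013). Effective affirmative action in school choice. \emph{Theoretical Economics}, 8, 325--363.

\bibitem[Hatfield and Milgrom(2005)]{HM}
Hatfield, J.~W. and Milgrom, P.~R. (2005). Matching with contracts. \emph{American Economic Review}, 95, 913--935.

\bibitem[Huang(2010)]{Huang}
Huang, C.-C. (2010). Classified stable matching. In \emph{Proceedings of the 21st ACM--SIAM Symposium on Discrete Algorithms}, 1235--1253.

\bibitem[Mayr and Subramanian(1992)]{MS}
Mayr, E.~W. and Subramanian, A. (1992). The complexity of circuit value and network stability. \emph{Journal of Computer and System Sciences}, 44, 302--323.

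\bibitem[Nguyen and Vohra(2018)]{NV18}
Nguyen, T. and Vohra, R. (2018). Near-feasible stable matchings with couples. \emph{American Economic Review}, 108, 3154--3169.

\bibitem[Nguyen and Vohra(2019)]{NV19}
Nguyen, T. and Vohra, R. (2019). Stable matching with proportionality constraints. \emph{Operations Research}, 67, 1503--1519.

\bibitem[Papadimitriou(1994)]{Pap}
Papadimitriou, C.~H. (1994). On the complexity of the parity argument and other inefficient proofs of existence. \emph{Journal of Computer and System Sciences}, 48, 498--532.

\bibitem[Roth(1986)]{Roth}
Roth, A.~E. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. \emph{Econometrica}, 54, 425--427.

\bibitem[Subramanian(1994)]{Sub}
Subramanian, A. (1994). A new approach to stable matching problems. \emph{SIAM Journal on Computing}, 23, 671--700.

\end{thebibliography}

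\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:gain}}\label{app:gain}

\begin{proof}
Primes denote quantities computed from $y'$. We write $R=R(y)$, $R'=R(y')$ and $v_+=\max\{v,0\}$.

\medskip\noindent\textbf{Step 1.} Suppose that $y\le y'$ and that the same term attains the minimum in \eqref{eq:size} at both points. Then $\kappa\le\kappa'$. If that term belongs to a set of classes, let $U$ be that set. If it is the quota, let $U=\emptyset$; in this case $\kappa=\kappa'$. Write $g=g(U)$. By (F1), or trivially when $U=\emptyset$,
\begin{equation}\label{eq:rest}
\nu(T\setminus U)=(1-g)\kappa,\qquad \nu'(T\setminus U)=(1-g)\kappa'.
\end{equation}

Let $G_t$ be the sum of $(R_i-R'_i)_+$ over class $t$, and let $G=\sum_tG_t$. This is the mass of rejections that the new applications undo. We claim that
\begin{equation}\label{eq:undo}
G\le(1-g)(\kappa'-\kappa).
\end{equation}
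For $t\in U$ nothing is rejected at $y$, so $G_t=0$. Now fix $t\notin U$. For a parent $i$ of class $t$,
\[
R_i-R_i'=y_i\bigl(1-\phi_i(\lambda_t)\bigr)-y_i'\bigl(1-\phi_i(\lambda'_t)\bigr)\le y_i\bigl(\phi_i(\lambda_t')-\phi_i(\lambda_t)\bigr).
\]
Within the class, the right-hand sides are either all nonnegative or all nonpositive. Hence, for any valid choice of the class cutoff $\lambda_t'$,
\begin{equation}\label{eq:class}
G_t\le\bigl(A_t(\lambda_t')-\nu_t\bigr)_+ ,\qquad\text{and}\qquad A_t(\lambda'_t)\le A_t'(\lambda_t')=\nu_t' .
\end{equation}

\textbf{Case 1: $\lambda'\ge\lambda$ or $\kappa=0$.} If $\lambda'\ge\lambda$, all three arguments of the median in \eqref{eq:median} weakly increase. If $\kappa=0$, then $\nu_t=0$. Either way $\nu_t'\ge\nu_t$, so \eqref{eq:class} gives $G_t\le\nu_t'-\nu_t$. Summing over $t\notin U$ and using \eqref{eq:rest} proves \eqref{eq:undo}.

\textbf{Case 2: $\lambda'<\lambda$ and $\kappa>0$.} Let $h=\kappa'/\kappa\ge1$. If $\nu_t'=\ell_t\kappa'$, then $A_t(\lambda_t')\le h\ell_t\kappa\le h\nu_t$. Otherwise (F2) lets us take $\lambda_t'\le\lambda'<\lambda$, and then
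\[
A_t(\lambda_t')\le\min\{A_t(\lambda),u_t\kappa'\}\le h\min\{A_t(\lambda),u_t\kappa\}\le h\nu_t .
\]
In both situations $G_t\le(h-1)\nu_t$. Summing over $t\notin U$ gives $G\le(h-1)(1-g)\kappa$, which is \eqref{eq:undo}.

\medskip
Total rejections change by $\sum_i(R_i'-R_i)=\|y'-y\|-(\kappa'-\kappa)$. Therefore
\[
\|R'-R\|=\|y'-y\|-(\kappa'-\kappa)+2G\le\|y'-y\|+(1-2g)(\kappa'-\kappa).
\]
Since either $g\ge\gamma$ or $\kappa'=\kappa$, we conclude that
\begin{equation}\label{eq:mono}
\|R'-R\|\le\|y'-y\|+(1-2\gamma)(\kappa'-\kappa).
\end{equation}

\medskip\noindent\textbf{Step 2.} Suppose only that $y\le y'$. Along the segment from $y$ to $y'$, the size is a minimum of finitely many affine functions. The segment thus splits into finitely many closed pieces, on each of which one term attains the minimum. Adding \eqref{eq:mono} over these pieces shows that it holds for $y$ and $y'$.

\medskip\noindent\textbf{Step 3.} For arbitrary $y$ and $y'$, let $\hat y$ be their coordinatewise minimum, and let $\hat\kappa$ be its size. Then $\|y-\hat y\|+\|y'-\hat y\|=\|y-y'\|$. Two applications of \eqref{eq:mono} give
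\[
\|R-R'\|\le\|y-y'\|+(1-2\gamma)(\kappa+\kappa'-2\hat\kappa).
\]
By \eqref{eq:size}, $|\kappa-\kappa'|\le\kappa+\kappa'-2\hat\kappa\le\|y-y'\|/\gamma$. The first of these inequalities yields Part~1, and the second yields Part~2.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{proof}
Compute $z$, $y$ and $x$ from $r$ as in Section~\ref{sec:alg}. By \eqref{eq:gap}, $\|x-z\|<1/4$. For each center with $\kappa_c<q_c$, fix a binding set $U_c$.

\medskip\noindent\textbf{Step 1: Rounding.} Consider four kinds of sets of eligible pairs:
\begin{itemize}
\item single pairs;
\item the pairs of one class at one center;
\item the pairs at a center $c$ whose class lies in $U_c$;
\item all pairs at one center.
\end{itemize}
Call these the \emph{center sets}. Any two of them are nested or disjoint, so they form a laminar family. The sets consisting of all pairs of one parent form a second laminar family.

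We use the following result \citep[Theorem~1]{BCKM}. Given two laminar families, every vector $z$ is a convex combination of integer vectors $Z$ that satisfy $Z(S)\in\{\lfloor z(S)\rfloor,\lceil z(S)\rceil\}$ for each set $S$ in either family. These constraints describe an integral network flow polytope, so a combination with polynomially many terms can be computed in polynomial time. Here each such $Z$ is a $0$--$1$ vector that assigns each parent at most once.

Call $Z$ \emph{good} if it also satisfies $Z(S)\in\{\lfloor x(S)\rfloor,\lceil x(S)\rceil\}$ for every center set $S$. Draw $Z$ at random according to the convex combination. We claim that a given set $S$ violates this condition with probability at most $|z(S)-x(S)|$.

Suppose that $z(S)\ge x(S)$; the other case is symmetric. If $z(S)\le\lceil x(S)\rceil$, no violation occurs. Otherwise $Z(S)-\lceil x(S)\rceil$ is a nonnegative integer with mean at most $z(S)-x(S)$, and the claim follows from Markov's inequality.

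Sets of the same kind are disjoint, so $Z$ fails to be good with probability at most $4\|x-z\|<1$. Some term of the combination is therefore good, and we can find it by inspection. Let $\mu$ be the corresponding assignment. It is a matching because $|\mu(c)|\le\lceil\kappa_c\rceil\le q_c$.

\medskip\noindent\textbf{Step 2: Stability.} Fix a center $c$. The counts $n_t$, $n(U_c)$ and $e$ differ by less than one from $\nu_t$, $\nu(U_c)$ and $\kappa$, respectively. Hence, for every $\alpha\in[0,1]$,
\begin{equation}\label{eq:error}
\bigl|(n_t-\alpha e)-(\nu_t-\alpha\kappa)\bigr|<2,
\end{equation}
and the same bound holds with $U_c$ in place of $t$. Since $\ell_t\kappa\le\nu_t\le u_t\kappa$, condition (i) follows.

Let $p$ be waitlisted at $c$. If she is matched, then $z$ gives her a positive amount of a center that she likes less than $c$. If she is unmatched, then $z$ gives her less than one unit in total. In both cases she rejects nothing from $c$, so $y_{pc}=1$. Because $\mu$ is good and $\mu(p)\ne c$, we also have $x_{pc}<1$. Thus the center rejects part of the application of every waitlisted parent. Likewise, $x_{p'c}>0$ for every admitted parent $p'$.

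For (iii), suppose that $e<q$. Then $\kappa<q$, so $U_c$ is defined and binding. By (F1), no waitlisted parent has her class in $U_c$, and $\nu(U_c)=g(U_c)\kappa$. By \eqref{eq:error}, $n(U_c)\le g(U_c)e+2$.

For (ii), suppose that a waitlisted parent $p$ of class $t$ has higher priority than an admitted parent $p'$ of class $t'$. For any valid class cutoffs, $\phi_p(\lambda_t)<1$ and $\phi_{p'}(\lambda_{t'})>0$. It follows that $\lambda_t<\lambda_{t'}$, and in particular $t\ne t'$. If both $\nu_t<u_t\kappa$ and $\nu_{t'}>\ell_{t'}\kappa$ held, then (F2) would let us take $\lambda_{t'}\le\lambda\le\lambda_t$, a contradiction. So $\nu_t=u_t\kappa$ or $\nu_{t'}=\ell_{t'}\kappa$, and \eqref{eq:error} gives (ii) with $\delta=2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gate}}\label{app:gate}

\begin{proof}
\textbf{Part 1.} Every parent whose class at this center lies in $V$ ranks the center first. She is therefore either admitted or waitlisted. Condition (ii) rules out priority violations within a class.

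\medskip\noindent\textbf{Part 2.} If every input wire has value $0$, then all members of the input wires are at their destinations, so $n(U)=0$. By \eqref{eq:weak}, $e\le|T|\delta/g_0\le\tau$. By Part~1, a member of an output wire can be admitted only together with the $\tau$ guards of her class. That would give $e\ge\tau+1$. Hence no such member is admitted.

\medskip\noindent\textbf{Part 3.} Since $n(U)\le2(W+L)$, inequality \eqref{eq:weak} gives $e\le2(W+L)/g_0+\tau<q$. Condition (iii) therefore supplies a set of classes with a positive guarantee and no waitlisted parent. Every class in $V$ has a waitlisted filler, so this set is contained in $U$. By the minimality of $U$, it equals $U$.

Take an input wire with value $1$. None of its $w$ members is at her first choice, and none is waitlisted at this center. So all of them are admitted here, and
\begin{equation}\label{eq:home}
w\le n(U)\le ge+\delta .
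\end{equation}
In particular, $s_tw/g\le s_te+\delta/g$ for every class $t$.

Suppose, for contradiction, that a member $p$ of an output wire is waitlisted. Let $t$ be her class, so that $m_t(w)>0$. By Part~1 no filler of class $t$ is admitted. Hence
\begin{equation}\label{eq:short}
n_t\le\tau+m_t(w)-1\le s_te+\delta/g-\tau-1 .
\end{equation}
Since $|T|\ge2$, we have $\tau\ge2\delta/g\ge\delta/g+\delta$. Together with $s_t\le u_t$, this gives $n_t<u_te-\delta$.

Now consider any other class $t'\in V$. If a filler of class $t'$ is admitted, then $p$ outranks that filler, and (ii) forces $n_{t'}\le\ell_{t'}e+\delta$. If no such filler is admitted, then $n_{t'}\le s_{t'}w/g$ by construction. In both cases
\begin{equation}\label{eq:others}
n_{t'}\le s_{t'}e+\delta/g .
\end{equation}
Add the upper bounds in \eqref{eq:home}, \eqref{eq:short} and \eqref{eq:others}. There are $|V|+1\le|T|$ of them, and $g+s(V)=1$. We obtain
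\[
e\le e+|T|\delta/g-\tau-1<e,
\]
a contradiction. So every member of every output wire is admitted.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:aligned}}\label{app:aligned}

\begin{proof}
First run deferred acceptance on the beneficiary pairs alone, with quotas $q_c$. Let $b_c$ be the number of parents admitted at $c$, and let $\beta_c$ be the center's guarantee. Then run it for the unmatched parents on the non-beneficiary pairs, with capacities
\[
\min\bigl\{q_c-b_c,\ \lfloor(1-\beta_c)b_c/\beta_c\rfloor\bigr\}.
\]
The combined matching meets every guarantee, so (i) holds.

Let $p$ be waitlisted at $c$. If she is a beneficiary there, she was rejected in the first run, so $c$ is filled with beneficiaries of higher priority. If she is not, alignment implies that she was unmatched in the first run. She was then rejected by $c$ in the second run, so its capacity in that run is filled with parents of higher priority. Since beneficiaries are ranked first, $p$ outranks no admitted parent in either case. This gives (ii).

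Finally, suppose that $c$ has enrollment $e_c<q_c$. Then no beneficiary is waitlisted there. If nobody is waitlisted, (iii) holds with $U=T$. Otherwise $e_c-b_c=\lfloor(1-\beta_c)b_c/\beta_c\rfloor$, so
\[
b_c-\beta_ce_c=(1-\beta_c)b_c-\beta_c(e_c-b_c)<\beta_c\le1 .
\]
Then (iii) holds with $U$ consisting of the beneficiary class.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unique}}\label{app:unique}

\begin{proof}
We first show that every $0$-stable matching $\mu$ comes from a fixed point of $F$. Let $r_{pc}=1$ if $p$ is waitlisted at $c$, and let $r_{pc}=0$ otherwise. The parents' choice $z$ is then the indicator vector of $\mu$. So $y=r+z$ indicates, at each center, the parents who are admitted or waitlisted.

Fix a center. By (i), $a(U)\ge n(U)\ge g(U)e$ for every $U$. By (iii), either $e=q$, or both inequalities are equalities for some $U$ with $g(U)>0$. Hence $\kappa=e$.

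By (ii), every admitted parent whose class is strictly above its floor outranks every waitlisted parent whose class is strictly below its ceiling. Let $\lambda$ be an integer cutoff that passes all parents of the first kind and none of the second. Then $A_t(\lambda)\ge n_t$ if $n_t>\ell_te$, and $A_t(\lambda)\le n_t$ if $n_t<u_te$. It follows that the median in \eqref{eq:median} equals $n_t$ for every class. Within a class, admitted parents outrank waitlisted ones, so the center accepts exactly $\mu(c)$. Thus $x=z$, and $F(r)=r$ by \eqref{eq:gap}.

Now let $r$ and $r'$ be the fixed points obtained from two $0$-stable matchings, with enrollments $e_c$ and $e_c'$. Let $\gamma_c>1/2$ be the smallest positive guarantee at $c$. Since $R_{\mathcal P}$ is nonexpansive, $\|y-y'\|\le\|r-r'\|$. Lemma~\ref{lem:gain} then gives
\[
\|r-r'\|=\|R_{\mathcal C}(y)-R_{\mathcal C}(y')\|\le\|r-r'\|-\sum_{c\in\mathcal C}(2\gamma_c-1)\,|e_c-e_c'| .
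\]
Therefore $e_c=e_c'$ for every center.
\end{proof}

\end{document}
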